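\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts,amssymb}
\def\half{\tfrac{1}{2}}
\def\ep{\varepsilon}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\rH{\mathrm{H}}
\begin{document}
\title{Gauge Variant Symmetries of All Orders for the Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-degree-of-freedom Lagrangian with a constant last multiplier may have first integrals of any degree in the velocity. Those of degree at most two give the Lie point symmetries of its Schr\"odinger Equation, but the others can be lost on quantisation. We show that, for every analytic potential $V(t,x)$, one correction of the potential by a formal series in $\hbar^2$ turns all polynomial integrals at once into symmetry operators of the same order, in every gauge. The result holds near a generic point. For an autonomous potential the correction is autonomous and classical ladder functions become creation and annihilation operators. Consequently every polynomial constant of the motion of a system separable in Cartesian coordinates, in any dimension, can be quantised in the same formal sense.
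\end{abstract}
{\bf PACS numbers}: 02.20.Sv; 02.30.Ik; 03.65.Fd; 03.65.Sq\\
{\bf Keywords}: Jacobi's last multiplier, higher-order symmetry, quantum correction, creation and annihilation operators.

\section{Introduction}
\label{intro}

With $p=\dot x$, a Jacobi Last Multiplier \cite{Whittaker} of the Newtonian equation $\ddot x+V_x(t,x)=0$ is a solution of
\begin{equation}
DM=0,\qquad D=\partial_t+p\,\partial_x-V_x\,\partial_p, \label{1.1}
\end{equation}
so that multipliers and first integrals coincide. Through $M=\partial^2L/\partial\dot x^2$ the multiplier $M=1$ yields the Lagrangians\footnote{A positive multiplier $M(t,x)$ leads to the same form in the coordinate $\int\sqrt M\,dx$.}
\begin{equation}
L=\half\dot x^2-V(t,x)+\dot g, \label{1.2}
\end{equation}
where $g(t,x)$ is the gauge function. Nucci and Leach \cite{NL} showed for the simple harmonic oscillator that the Schr\"odinger Equations of all of these Lagrangians have the same algebra of Lie point symmetries, which matches the Noether point symmetries and supplies the creation and annihilation operators. They suggested that the independence of the gauge holds for any potential.

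Point symmetries account only for integrals of degree at most two in $p$. The integrals of higher degree, which belong to generalised Noether symmetries, behave differently. For example $V=\sqrt x$ has the integral
\begin{equation}
F=p^3+3Vp+\tfrac32t, \label{1.3}
\end{equation}
and we see below that no symmetry of the Schr\"odinger Equation with this potential has $F$ as its classical limit. The symmetry returns if the potential is corrected by terms in $\hbar^2$.

Such corrections were found in examples by Hietarinta \cite{H84}, who later remarked that the passage from classical to quantum integrability seems always to be possible with their aid \cite{H97}. In one dimension the potentials which admit one additional operator of a prescribed type have been determined for order three \cite{FN} and for orders up to five \cite{MSW}. Operators of Heisenberg type are treated in \cite{GKNN} and the determining equations of Cartesian separable systems in \cite{MP}. Expansions in $\hbar$ have been constructed for a prescribed canonical pair of operators \cite{TT,BBE}, and there is an obstruction theory for commuting integrals \cite{GvS}. We know of no result which treats the whole algebra of integrals of a given potential. The difficulty is that each integral imposes its own condition on the correction and there is only one potential to correct.

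In this paper we show that these conditions are always compatible. Let $A_N$ be the space of complex first integrals which are polynomials of degree at most $N$ in $p$ and let $A=\bigcup A_N$. We consider
\begin{equation}
i\hbar u_t=\hat Hu,\qquad \hat H=\half\hat p^2+V_\hbar-g_t,\qquad \hat p=-i\hbar\partial_x-g_x, \label{1.4}
\end{equation}
with $g$ real and analytic. A {\it correction} of $V$ is a formal series $V_\hbar=V+\hbar^2V_1+\hbar^4V_2+\cdots$ with real coefficients. A {\it symmetry operator} of order at most $N$ is an operator $\sum_{j\le N}f_j(t,x,\hbar)\hat p^j$ which commutes with $i\hbar\partial_t-\hat H$, the $f_j$ being formal power series in $\hbar$. Its {\it classical limit} is $\sum f_j(t,x,0)p^j$. All coefficients are required to be analytic on one common neighbourhood. For any real analytic $V$ the following statements hold near each point outside a proper analytic subset.

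\begin{itemize}
\item[(A)] {\it There is a correction $V_\hbar$ such that, for every $g$ and every $N$, each $F\in A_N$ is the classical limit of a symmetry operator of order at most $N$, formally self-adjoint if $F$ is real. The symmetry operators of order at most $N$ form a free $\CC[[\hbar]]$-module of rank $\dim A_N$, and no correction gives a greater rank.}

\item[(B)] {\it If $V$ is independent of $t$, the correction in {\rm(A)} can be chosen independent of $t$. In the gauge $g=0$ the operators can then be chosen, for each $N$, so that $F\mapsto\hat F$ is linear on $A_N$ and commutes with $\partial/\partial t$.}

\item[(C)] {\it For $H=\sum_{j=1}^n\bigl(\half p_j^2+V^{(j)}(x_j)\bigr)$ with analytic $V^{(j)}$ there are corrections $V^{(j)}_\hbar(x_j)$ such that every constant of the motion polynomial in the momenta is the classical limit of an operator of finite order which commutes with $\sum_j\bigl(-\half\hbar^2\partial_{x_j}^2+V_\hbar^{(j)}\bigr)$.}
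\end{itemize}

The proof uses the correspondence between second-order equations and complex surfaces containing rational curves \cite{Hitchin,FL}, and the rationality found in Section \ref{surface} is akin to a theorem of Lvovski \cite{Lvovski}. The idea of controlling degrees by quantising a Poisson compactification is due to Kontsevich \cite{Kontsevich}. What we add is that the polynomial integrals always determine such a compactification when they do not commute, that the relevant obstructions vanish on it and that its quantisation can be carried back to a Schr\"odinger Equation.

\section{Schr\"odinger Equation}
\label{schr}

The substitution $u=\exp[ig/\hbar]\psi$ takes (\ref{1.4}) to the equation with $g=0$ and preserves orders, classical limits and commutators. We therefore set $g=0$. We write $\ep=-i\hbar$ and represent operators by their Weyl symbols, which multiply by the Moyal product
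\[
F*G=F\exp\left[\half\ep\left(\overleftarrow{\partial_p}\overrightarrow{\partial_x}-\overleftarrow{\partial_x}\overrightarrow{\partial_p}\right)\right]G
=FG+\half\ep\{F,G\}+\cdots,
\]
where $\{F,G\}=F_pG_x-F_xG_p$. With $H=\half p^2+V$ one has $D=\partial_t+\{H,\cdot\}$. The condition for $F_\ep$ to be the symbol of a symmetry operator is $\partial_tF_\ep+\ep^{-1}[\half p^2+V_\hbar,F_\ep]_*=0$, that is,
\begin{equation}
\partial_tF_\ep+p\,\partial_xF_\ep=\sum_{k\ge0}\frac{(\ep/2)^{2k}}{(2k+1)!}\,\partial_x^{2k+1}V_\hbar\;\partial_p^{2k+1}F_\ep. \label{2.1}
\end{equation}

We call a solution of (\ref{2.1}) which is a series in $\ep^2$, begins with $F$ and has the same degree as $F$ a {\it lift} of $F$. The first nonzero coefficient of any solution is a first integral. Hence the rank in (A) never exceeds $\dim A_N$, and lifts of a basis of $A_N$ form a basis of the solutions of degree at most $N$. The real part of a lift of a real integral is a lift, and real symbols give formally self-adjoint operators. To prove (A) it thus suffices to find a correction for which every $F\in A$ has a lift.

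For degree at most two and $V_\hbar=V$ equation (\ref{2.1}) is just $DF=0$. Its solutions have $F_{ppx}=0$, so that their Moyal and Poisson brackets agree. On replacing $\hat H$ by $i\hbar\partial_t$ one obtains the point symmetries. This elementary case contains the result on the algebra in \cite{NL} and its suggested extension to any potential.

For $F=\sum_{j\le N}f_jp^j$ the equation $DF=0$ reads
\begin{equation}
\partial_tf_j+\partial_xf_{j-1}=(j+1)V_xf_{j+1},\qquad 0\le j\le N+1. \label{2.2}
\end{equation}
In the example (\ref{1.3}), with no correction, the coefficient of $\ep^2$ in $F_\ep$ would be a polynomial $G=\sum f_jp^j$ with $DG=\frac14V'''$. The equations (\ref{2.2}) with $j\ge1$ still hold and show, in descending order, that each $f_j$ is a polynomial in $\sqrt x$. The last equation, $\partial_tf_0-V'f_1=\frac3{32}x^{-5/2}$, is then impossible. On the other hand $p^3+3V_\hbar p+\frac32t$ satisfies (\ref{2.1}) if
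\begin{equation}
\hbar^2V_\hbar''=6V_\hbar^2-6x,\qquad V_\hbar=\sqrt x-\frac{\hbar^2}{48x^2}+\cdots, \label{2.3}
\end{equation}
which is the known occurrence of the first Painlev\'e equation \cite{FN,MSW}.

\section{First Integrals}
\label{integrals}

We take $V$ to be holomorphic on a bidisc $U\subset\CC^2$ with a real centre and denote the field of meromorphic functions on $U$ by $\cM$. By (\ref{2.2}) the leading coefficient of an integral depends on $t$ alone.

When $V=0$, the solutions of (\ref{2.2}) polynomial in $t$ and $x$ are the polynomials of degree at most $N$ in $p$ and $x-tp$. For any $V$ the lowest homogeneous part of the Taylor series of $(f_0,\dots,f_N)$ is such a solution. Consequently
\begin{equation}
\dim A_N\le\half(N+1)(N+2). \label{3.1}
\end{equation}
No nonzero solution for $V=0$ has coefficients homogeneous of degree $N+1$. Hence $N$ differentiations of (\ref{2.2}) express all derivatives of order $N+1$ linearly in terms of lower ones, and integration along segments continues any local solution to $U$. It therefore makes no difference to $A$ whether the $f_j$ are local, holomorphic on $U$ or in $\cM$.

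We may assume that $A\ne\CC$. Let $\KK\subset\cM(p)$ be the field of fractions of $A$. Suppose that $F_1,\dots,F_d\in A_m$ are algebraically independent and that $\dim A_N=O(N^d)$. If $r$ elements of $A_c$ are linearly independent over $\CC(F_1,\dots,F_d)$, then $r\binom{k+d}{d}\le\dim A_{c+km}$ for all $k$. This bounds $r$, and so $\KK$ is a finite extension of $\CC(F_1,\dots,F_d)$.

Let $\ell$ be the projective line over $\cM$ with coordinate $p$. Its closed points $q$ are the irreducible polynomials, which we call finite points, and $\infty$. We write $\nu_q$ and $\cO_q$ for the valuation and the local ring, and we put $z=1/p$. If $Y$ is a smooth complex projective variety with function field $\KK$, the inclusion of fields defines a morphism of schemes $\varphi:\ell\to Y$, which sends $q$ to the centre of $\nu_q$.

Suppose first that all brackets in $A$ vanish. If $F$ and $G$ have degree $m$ and leading coefficients $f(t)$ and $h(t)$, the coefficient of $p^{2m-2}$ in $\{F,G\}$ is $m(f'h-fh')$. Thus $\dim A_N\le N+1$ and $Y$ is a curve. Over $\cM$ it is covered by $\ell$, so it has genus zero and $\varphi$ is onto. An element of $A$ has no finite pole on $\ell$. Hence its only possible pole on $Y$ is $\varphi(\infty)$, and this point has no other preimage. A coordinate $F$ on $Y$ with its pole there is a polynomial in $p$. It follows that $A=\CC[F]$, where $F$ may be taken to be real.

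It is now enough to lift $F$, since the Moyal powers of a lift are lifts of the powers. Let $F$ have degree $m\ge3$ and leading coefficient $f(t)$ with $f(t_0)\neq0$. The coefficient of $\hbar^{2k}$ in (\ref{2.1}) is
\[
DF_k-F_p\,\partial_xV_k=R_k,
\]
where $R_k$ is known from earlier terms and has degree at most $m-1$. We seek $F_k$ of degree at most $m-2$. The coefficient of $p^{m-1}$ determines $\partial_xV_k$. The remaining equations form a linear system ${\bf h}_t=a{\bf h}_x+b{\bf h}+{\bf r}_k$ for the coefficients of $F_k$, with matrices $a$ and $b$ independent of $k$. By the linear Cauchy--Kovalevskaya theorem \cite{Walter} there is a cone $|x-x_0|+c|t-t_0|<\rho$, depending only on $a$ and $b$, in which the solution with zero initial data is holomorphic whenever ${\bf r}_k$ is. (One exhausts the cone by smaller cones, on which ${\bf r}_k$ is bounded.) This proves (A) in the commutative case.

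\section{Surface of Trajectories}
\label{surface}

We now suppose that some $\{F,G\}\ne0$. Then $F$ and $G$ are algebraically independent and, by (\ref{3.1}), $\KK$ is the function field of a smooth projective surface $Y$. We take $Y$ to be defined over $\mathbb R$, and all modifications below are made at sets invariant under conjugation. The bracket is a nonzero rational bivector $\pi$ on $Y$, so its divisor $Z$ represents $-K_Y$. We use the standard facts on surfaces in \cite{Beauville}.

Each $\cO_q$ is closed under the bracket. For $v,w\in\KK$ the equation (\ref{1.1}) gives
\begin{equation}
v_x=-z\left(v_t+z^2V_xv_z\right),\qquad v_p=-z^2v_z,\qquad \{v,w\}=z^3(v_zw_t-v_tw_z). \label{4.1}
\end{equation}
Put $j(q)=\nu_q\{v,w\}\ge0$, where $v$ and $w$ are local coordinates at $\varphi(q)$. Finitely many charts cover $Y$, so only finitely many $j(q)$ are nonzero. If $\varphi(q)$ is a closed point, we blow it up. As $\{v,w\}=v\{v,w/v\}$, this lowers $\sum j(q)$. After finitely many steps no point of $\ell$ is sent to a closed point. We call an irreducible curve of $Y$ {\it missed} if no point of $\ell$ is sent into it.

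Let $\varphi(q)$ be the generic point of a curve $E$. Take coordinates $w$ and $s$ there, with $E$ given by $w=0$ and $s$ nonconstant on $E$. If $e=\nu_q(w)$ and $\pi$ has order $m$ along $E$, then $\nu_q\{w,s\}=em$.

Suppose that $q$ is finite and given by the polynomial $r$. From $Dw=0$ we have $Dr\in r\cO_q$. So both $D$ and $\{r,\cdot\}$ act on the residue field, which is a finite extension of $\cM$. They extend $\partial_t+p\partial_x$ and $r_p\partial_x$, and so only constants are annihilated by both. Since $Ds=0$, the function $\{r,s\}$ is a unit and $\nu_q\{w,s\}=e-1$. Therefore $e=1$ and $m=0$. Thus $j(q)=0$ at every finite point, the case in which $\varphi(q)$ is the generic point of $Y$ being immediate.

The point $\infty$ is a pole of $F$ and so is sent to a curve, $B_0$. By (\ref{4.1}) the value of $s$ at $z=0$ is a function of $t$ alone, and it is not constant. Hence $\nu_\infty\{w,s\}=e+2$ and
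\begin{equation}
e=1\ \mbox{or}\ 2,\qquad m=1+2/e. \label{4.2}
\end{equation}
From here on $e$ denotes this number. By (\ref{4.1}) the derivatives of $\log w$ and $s$ with respect to $x$ and $p$ lie in $z\cO_\infty$. Their determinant has valuation two, so that
\begin{equation}
z^{-1}\,\frac{\partial(\log w,s)}{\partial(x,p)}\in GL_2(\cO_\infty). \label{4.3}
\end{equation}
All components of $Z$ other than $B_0$ are missed.

The derivations $\partial_x$ and $\partial_p$ define sections of $\varphi^*T_Y$ which are generically independent and vanish at $\infty$. This has two consequences. Firstly a regular one-form on $Y$, evaluated on either section, gives a regular function on $\ell$ which vanishes at $\infty$. Hence $\rH^0(Y,\Omega^1)=0$. Secondly let $C$ be the image of $\ell$ in the surface $Y$ over $\cM$ and let $h$ be a local equation of $C$. The differential of $h$ along $Y$ annihilates $\partial_p$ and therefore does not annihilate $\partial_x$. Its value on $\partial_x$ is a nonzero section of the pull-back of $\cO(C)$ with a zero at $\infty$. Thus $C^2>0$. The missed curves are disjoint from $C$ and, by the Hodge index theorem, their intersection matrix is negative definite.

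In particular the missed $(-1)$-curves are disjoint. We contract them and repeat until none is left. By adjunction every missed curve now has $Z\cdot E=-K_Y\cdot E\le0$. If the polar part $Z^-$ of $Z$ were nonzero, we should have $Z\cdot Z^-\ge-(Z^-)^2>0$. So $Z$ is effective. Let $B$ be its support. The inequality $Z\cdot E\le0$ also shows that a missed curve which meets $B$ lies in $B$. Since $-K_Y$ is effective and nonzero and there is no regular one-form, $Y$ is rational by Castelnuovo's criterion.

Let $\Delta_F$ be the polar divisor of a nonconstant $F\in A$. Its components are $B_0$, with multiplicity $(\deg F)/e$, and missed curves. It is nef because it is equivalent to the divisor of zeros. Each connected component of $\Delta_F$ therefore has nonnegative square and must contain $B_0$. Hence $\Delta_F$ is supported in $B$. Conversely a function with poles only on $B$ is regular at all finite points of $\ell$ and so belongs to $A$.

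If one blows up a point at which $Z$ has multiplicity $\mu$, the order of $\pi$ on the new curve is $\mu-1$. When $\mu\ge2$, the bivector stays regular and $B$ is replaced by its total transform. We use this freedom to make $B$ a divisor with simple normal crossings. Before doing so we may make any one real divisorial valuation of $\KK$ at which $\pi$ has positive order appear as a component of $B$. Indeed it appears after finitely many blowings up of its centre. If $\mu\le1$ at some stage, then $\pi$ has order at most zero on that exceptional curve and on all later ones, which is excluded.

Finally choose $G\in A$ algebraically independent of $F$. General level curves of $F$ and $G$ meet, so $\Delta_F\cdot\Delta_G>0$. As $\Delta_F$ is nef and $\Delta_G$ is supported in $B$, we obtain $\Delta_F\cdot Z>0$. Harbourne's theorem \cite[Theorem III.1(a),(b)]{Harbourne} states that on a smooth projective rational surface with an effective anticanonical divisor a nef divisor $\Delta$ with $-K\cdot\Delta\ge1$ has $\rH^1(\cO(\Delta))=0$. We have thus reached a surface on which
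\begin{equation}
\rH^1(Y,\cO)=0,\qquad \rH^0(Y,\Omega^1)=0,\qquad \rH^1(Y,\cO(\Delta_F))=0\quad(F\in A), \label{4.4}
\end{equation}
\begin{equation}
Z=B+(2/e)B_0+Z', \label{4.5}
\end{equation}
where $Z'$ is effective and is supported on the components of $B$ other than $B_0$.

\section{Star Products}
\label{star}

Let $\cT$ be the sheaf of vector fields tangent to $B$. Locally it has a commuting basis $\theta_1,\theta_2$, each of the form $\partial_v$ or $v\partial_v$. Define the ideals
\[
J_k=\cO\left(-Z'-\lceil k/e\rceil B_0\right),\qquad k\ge0.
\]
We call a differential operator in one or more arguments {\it admissible} if, when it is written in terms of $\theta_1$ and $\theta_2$, each term with $k$ derivatives in all has its coefficient in $J_k$. The $J_k$ decrease, are preserved by $\cT$ and satisfy $J_kJ_l\subset J_{k+l}$. Hence the definition is independent of the basis, and admissible operators are closed under products, under substitution and under the Hochschild coboundary $\delta$.

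Locally $\delta$ preserves $k$ and does not act on the coefficients. The complex of admissible operators is thus the direct sum over $k$ of $J_k$ tensored with the complex of constant-coefficient operators with $k$ derivatives. The cohomology of the latter is $\Lambda^k\CC^2$, in degree $k$ \cite{HKR,Vey}. On an affine open set we therefore have the following facts. Every admissible 3-cocycle is the coboundary of an admissible operator. An admissible 2-cocycle is the sum of such a coboundary, which is symmetric, and a section of $J_2\Lambda^2\cT$. The admissible 1-cocycles are the sections of $J_1\cT$.

By (\ref{4.5}) we have $J_2\Lambda^2\cT=\cO\pi$. The space $\rH^2(J_1\cT)$ is dual to the space of sections of $\Omega^1(\log B)(K_Y+Z'+B_0)$, and this sheaf is contained in $\Omega^1(\log B)(-B)\subset\Omega^1$. So (\ref{4.4}) gives
\begin{equation}
\rH^1(Y,J_2\Lambda^2\cT)=0,\qquad \rH^2(Y,J_1\cT)=0. \label{5.1}
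\end{equation}

Take a finite cover of $Y$ by affine open sets $W_i$ defined over $\mathbb R$. We construct associative products $f\star_ih=fh+\half\ep\{f,h\}+\cdots$ on $W_i$ and operators $\Psi_{ij}=1+O(\ep^2)$ on $W_i\cap W_j$, admissible at each positive order in $\ep$, such that
\begin{equation}
\Psi_{ij}(f\star_jh)=\Psi_{ij}f\star_i\Psi_{ij}h,\qquad \Psi_{ij}\Psi_{jk}=\Psi_{ik}. \label{5.2}
\end{equation}
The conditions hold modulo $\ep^2$. Suppose that they hold modulo $\ep^n$ with $n\ge2$. We choose the terms of order $n$ in the usual three steps of deformation theory.

The defect of associativity of $\star_i$ at order $n$ is a 3-cocycle and is removed by a choice of the term of order $n$ in $\star_i$. The defect in the first equation of (\ref{5.2}) is then a 2-cocycle $b_{ij}$, and $b_{ij}+b_{jk}-b_{ik}$ is a coboundary. The skew parts of the $b_{ij}$ thus form a \v Cech 1-cocycle in $J_2\Lambda^2\cT$. By (\ref{5.1}) we remove them by adding bivectors to the $\star_i$, and we remove the remaining coboundaries by altering the $\Psi_{ij}$. The defect in the second equation is now a derivation and forms a \v Cech 2-cocycle in $J_1\cT$. By (\ref{5.1}) we remove it by adding vector fields to the $\Psi_{ij}$. No step disturbs an earlier one at order $n$.

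The possible terms of order $n$ form an affine space. Two commuting involutions act on it: conjugation of the coefficients, and $\ep\to-\ep$ combined with reversal of the factors. We average over them at each order. All data are then real, $\Psi_{ij}$ is even in $\ep$ and the term of order $n$ in $\star_i$ is symmetric for even $n$ and skew for odd $n$.

Admissible operators preserve $\cO(\Delta_F)$. Hence for each $F\in A$ there are series in $\ep^2$ with coefficients in $\cO(\Delta_F)(W_i)$, real if $F$ is, such that
\begin{equation}
F_i=F+O(\ep^2),\qquad F_i=\Psi_{ij}F_j, \label{5.3}
\end{equation}
for the obstruction at each order lies in $\rH^1(Y,\cO(\Delta_F))=0$.

\section{Symmetry Operators}
\label{operators}

We now return to the variables $t$, $x$ and $p$. Each derivation of $\KK$ is the restriction of a unique vector field $a\partial_x+b\partial_p$ with $a,b\in\cM(p)$. For a local section of $\cT$ the coefficients are regular at the finite points above its domain, since $j(q)=0$. By (\ref{4.3}) they have at most a simple pole at $\infty$.

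The morphism $\varphi$ and these properties are expressed by finitely many identities over $\cM$. They remain valid for numerical values of $(t,x)$ outside the zeros of one holomorphic function. Let $U'$ be a small bidisc with real centre which avoids those zeros. Then $\varphi$ is a holomorphic map $U'\times\PP^1\to Y$, the divisor $B_0$ pulls back to $e\{z=0\}$ and the other components of $B$ are not met. Put $X_i=\varphi^{-1}(W_i)$.

We call an operator in $\partial_x$ and $\partial_p$ {\it regular} if its coefficients are holomorphic, at $z=0$ as well. A regular operator does not raise the order of a pole at $z=0$. In an admissible term with $k$ derivatives the vector fields contribute at most $z^{-k}$ and the coefficient is divisible by $z^k$. So $\star_i$ and $\Psi_{ij}$ extend to series of regular operators on $X_i$ and $X_i\cap X_j$. An operator in $\partial_x$ and $\partial_p$ is determined by its values on $\KK$. Hence the extensions are still associative and satisfy (\ref{5.2}). Since $D$ annihilates $\KK$, the same argument shows that $D$ is a derivation of $\star_i$ and commutes with $\Psi_{ij}$.

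We claim that there are real series of regular operators $\Phi_i=1+O(\ep^2)$, even in $\ep$, with
\begin{equation}
\Phi_i(f\star_ih)=\Phi_if*\Phi_ih,\qquad \Phi_i\Psi_{ij}=\Phi_j. \label{6.1}
\end{equation}
Suppose that transformations of this kind have made $\star_i$ equal to $*$ and $\Psi_{ij}$ equal to $1$ modulo $\ep^n$, where $n\ge2$. The term $c_i$ of order $n$ in $\star_i-*$ is a regular 2-cocycle. The description of cocycles in Section \ref{star} applies with the basis $\partial_x,\partial_p$ and holomorphic coefficients.

If $n$ is odd, $c_i$ is skew and so is a multiple of the bracket. As $\Psi_{ij}$ has no term of order $n$, the $c_i$ agree on overlaps. The factor is holomorphic on $U'\times\PP^1$ and so depends only on $t$ and $x$. Transformation by $\exp[\ep^{n-1}a(t,x)\partial_x]$ changes $c_i$ by $-\half a_x\{\cdot,\cdot\}$ and leaves lower orders unchanged, and a suitable $a$ removes $c_i$.

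If $n$ is even, $c_i$ is symmetric. It is therefore a coboundary and is removed by a transformation $1+O(\ep^n)$ on $X_i$. The terms of order $n$ in the $\Psi_{ij}$ are then derivations and form a \v Cech cocycle in $\cO\partial_x\oplus\cO\partial_p$. Since $\rH^1(U'\times\PP^1,\cO)=0$, they too can be removed. In both cases averaging makes the choices real, and (\ref{6.1}) follows by induction.

The operator $D_\ep=\Phi_iD\Phi_i^{-1}$ does not depend on $i$ and is a derivation of the Moyal product. Because $\Phi_i$ is regular, $D_\ep-\partial_t$ is a series of operators in $\partial_x$ and $\partial_p$ with at most simple poles at $z=0$. In particular $a=D_\ep x$ and $b=D_\ep p$ have degree at most one in $p$. Applying $D_\ep$ to $p*x-x*p=\ep$ we find that $a_x+b_p=0$. Thus $a=\partial_p\tilde H$ and $b=-\partial_x\tilde H$ with
\begin{equation}
\tilde H=\half\alpha(t)p^2+\beta(t,x)p+\gamma(t,x)=H+O(\ep^2), \label{6.2}
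\end{equation}
a real series in $\ep^2$. The derivation $D_\ep-\partial_t-\ep^{-1}[\tilde H,\cdot]_*$ annihilates $x$ and $p$. Its lowest term in $\ep$ would be a combination of $\partial_x$ and $\partial_p$ which annihilates $x$ and $p$, and so the derivation is zero.

For $F\in A$ of degree $N$ the series $\Phi_i\varphi^*F_i$ agree on overlaps by (\ref{5.3}) and (\ref{6.1}). They define a series $F_\ep=F+O(\ep^2)$ with coefficients holomorphic on $U'\times\CC$ and with poles of order at most $N$ at $z=0$. Hence $F_\ep$ is a polynomial of degree $N$ in $p$, and
\[
\partial_tF_\ep+\ep^{-1}[\tilde H,F_\ep]_*=\Phi_iD\varphi^*F_i=0.
\]

It remains to normalise (\ref{6.2}). The formal change of time $T=\int\alpha\,dt=t+O(\ep^2)$ makes $\alpha=1$. The Hamiltonian then has the form (\ref{1.4}) with a real gauge function which is a series in $\ep^2$ without constant term. Removal of this gauge acts on symbols by a real even automorphism $1+O(\ep^2)$ which preserves degrees. The Hamiltonian becomes $\half p^2+V_\hbar$ and every $F_\ep$ becomes a lift. This completes the proof of (A).

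\section{Creation and Annihilation Operators}
\label{ladder}

Let $V=V(x)$. If $V$ is constant, (\ref{2.1}) has no quantum terms and (B) is immediate. Otherwise $H$ and $p$ are coordinates near a simple turning point, and there a time-independent integral is a function of $H$. So a time-independent integral which is holomorphic off a hypersurface is even in $p$. By subtraction of leading terms those in $A$ form $\CC[H]$. If $A=\CC[H]$, no correction is needed. In the remaining case $\partial_t=-\{H,\cdot\}$ is nonzero on $A$ and Sections \ref{surface}--\ref{operators} apply.

The real lift of $H$ has degree two, so it is a classical integral for the potential $V_\hbar$. By (\ref{2.2}) it has the form
\[
H_\ep=\half\rho^2p^2+(\chi-\rho\dot\rho x)p+h(t,x),\qquad \rho(t)=1+O(\ep^2),\quad\chi(t)=O(\ep^2).
\]
Following Lewis and Leach \cite{LL} we solve $\rho(\dot\rho\sigma-\rho\dot\sigma)=\chi$ for $\sigma=O(\ep^2)$ and put
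\begin{equation}
T=\int\frac{dt}{\rho^2},\qquad X=\frac{x-\sigma}{\rho},\qquad P=\rho(p-\dot\sigma)-\dot\rho(x-\sigma). \label{7.1}
\end{equation}
This preserves the form of (\ref{2.1}), the new potential $\tilde V$ being $\rho^2V_\hbar$ plus a quadratic in $X$. Now $H_\ep=\half P^2+W(T,X)$ and (\ref{2.1}) gives $W_T=0$ and $W_X=\tilde V_X$. We may therefore assume that $V_\hbar$ is independent of $t$ and that $H_\ep=\half p^2+V_\hbar$. On solutions of (\ref{2.1}) we then have $\partial_t=-\ep^{-1}[H_\ep,\cdot]_*$. There are two cases.

Suppose first that $\partial_t$ is nilpotent on each $A_N$. A quotient of two integrals gives $y\in\KK$ with $\partial_ty=1$. Induction on the degree in $t$ shows that $A\subset\CC(H)[y]$, the degrees in $t$ and $y$ being equal. As $\{H,y\}=-1$, the bivector has a double zero along $y=\infty$. By Section \ref{surface} we may choose $Y$ at the outset so that this curve is a component $B_\infty$ of $B$. It differs from $B_0$, since $H$ has no pole on it, and so it occurs in $Z'$. Thus the coefficients of all admissible operators vanish on $B_\infty$.

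If $F$ has degree $k$ in $t$, the series (\ref{5.3}) have poles of order at most $k$ on $B_\infty$, whereas those for $H$ have none. Each commutator with the latter lowers the order of the pole by one. After $k+1$ commutators the first nonzero coefficient would be an element of $A\subset\CC(H)[y]$ vanishing at $y=\infty$, and there is none. Hence $\partial_t^{k+1}F_\ep=0$. We obtain (B) by lifting the generator of each Jordan chain in $A_N$ and applying powers of $\partial_t$.

Suppose next that $A$ contains $\exp[\lambda t]\,a(x,p)\neq0$ with $\lambda\ne0$. We claim that $\partial_t$ is diagonalisable. A Jordan block would give, as a quotient, an integral $t+r(x,p)$ with $r$ rational in $p$. Then $a\exp[-\lambda r]$ would be a time-independent integral, whence
\[
a(x,p)/a(x,-p)=\exp\left[\lambda r(x,p)-\lambda r(x,-p)\right].
\]
A rational function which is the exponential of a rational function is constant. So $a$ would be even or odd in $p$. This contradicts $\{H,a\}=-\lambda a$, since $\{H,\cdot\}$ reverses parity.

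The eigenvalues form a group $\Lambda$, by multiplication of eigenvectors and by time reversal. For $\lambda\in\Lambda$ let $a_\lambda\in A$ be an eigenvector of least degree, $N_\lambda$. The leading coefficient of an eigenvector is a multiple of $\exp[\lambda t]$, and the quotient of two eigenvectors with the same eigenvalue is even in $p$. Subtraction of leading terms shows that the eigenspace is $\CC[H]a_\lambda$. The restriction of $a_\lambda^2/H^{N_\lambda}$ to $B_0$ is a multiple of $\exp[2\lambda t]$. Any two functions on a curve are algebraically dependent, so any two elements of $\Lambda$ are linearly dependent over $\mathbb Q$.

The eigenvalue $\lambda$ is simple on $A_{N_\lambda}$. Hence $a_\lambda$ has a lift $a_{\lambda,\ep}$ which is an eigenvector of $\partial_t$, with eigenvalue $\lambda_\ep=\lambda+O(\ep^2)$. The products $H_\ep^{*k}*a_{\lambda,\ep}$ of degree at most $N$ form a basis of the solutions of (\ref{2.1}) of degree at most $N$. Since $a_{\lambda,\ep}*a_{\mu,\ep}$ is an eigenvector, the map $\lambda\mapsto\lambda_\ep$ is additive. So $\lambda_\ep=\kappa\lambda$ for one series $\kappa=1+O(\ep^2)$, which conjugation shows to be real. The transformation (\ref{7.1}) with $\rho^2=1/\kappa$ and $\sigma=0$ makes $\kappa=1$. The map $H^ka_\lambda\mapsto H_\ep^{*k}*a_{\lambda,\ep}$ then commutes with $\partial_t$, and (B) is proved.

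In particular let $a(x,p)$ be any polynomial of degree $N$ with $\dot a=-i\omega a$ along the motion, $\omega$ being real. By (B) the integral $\exp[i\omega t]a$ gives an operator $\hat a$ of order $N$ with
\begin{equation}
[\hat H,\hat a]=-\hbar\omega\,\hat a,\qquad[\hat H,\hat a^\dagger]=\hbar\omega\,\hat a^\dagger. \label{7.2}
\end{equation}
In a general gauge the annihilation operator is $\exp[i\omega t+ig/\hbar]\,\hat a\exp[-ig/\hbar]$. For $N=1$ this and its adjoint are the creation and annihilation symmetries of \cite{NL}.

Finally let $F$ be a constant of the motion of degree $N$ for the Hamiltonian in (C). If we substitute trajectories for all particles except the $j$th, we obtain an element of the finite-dimensional space $A_N^{(j)}$ belonging to $V^{(j)}$. This holds for each $j$, and an integral is determined by its values at one instant. Therefore $F\in A_N^{(1)}\otimes\cdots\otimes A_N^{(n)}$. The tensor product of the maps in (B) sends $F$ to a symmetry operator with classical limit $F$. It commutes with $\partial_t$, so this operator is independent of $t$ and commutes with the corrected Hamiltonian. This proves (C).

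\section{Discussion}
\label{discussion}

For the point symmetries of the oscillator the count of symmetries is the same classically and quantally and is unaffected by the gauge \cite{NL}. We have found that this remains true for every analytic potential and at every order once the potential is corrected. The example (\ref{1.3}) shows that the correction cannot be omitted. Statement (C) confirms Hietarinta's expectation, in the formal sense, for all Cartesian separable systems. In particular each such system which is superintegrable by polynomial integrals has a formally superintegrable quantum counterpart, whatever the dimension and the degrees.

The results are local and formal. We assert nothing at the excluded points and nothing about the convergence of $V_\hbar$, which already in (\ref{2.3}) is an asymptotic series for a Painlev\'e transcendent. Consequently (\ref{7.2}) is an algebraic relation and does not by itself determine a spectrum. In (C), unlike (A) and (B), the order which we obtain is bounded only by $nN$.

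It is natural to ask about several degrees of freedom without separation. Our argument depends on the space of trajectories being a surface, both for the regularity of $\pi$ and for the vanishing in (\ref{4.4}) and (\ref{5.1}), and it gives no information about that case.

\end{document}
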